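# Asymptotic Capacity of an Interference Relay Network with One Relay per Pair

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a two-hop Rayleigh fading network in which $M$ sources reach their $M$ destinations through $K$ relays. Every node has one antenna, and every transmitter has power $P$. No pair can exceed the rate $C_u=\log(1+KP)$. Earlier schemes that provide this array gain for general $M$ use at least of the order of $M^2$ relays. We introduce an amplify and forward scheme, Staggered Beamforming, with which all pairs simultaneously achieve $C_u-O(\sqrt{C_u\log C_u})$ whenever $K\ge M$. Hence, for fixed $P$ and $K/M\to\kappa\in(0,\infty)$, the sum capacity is $(\min\{1,\kappa\}+o(1))M\log M$. A simpler scheme comes within 10 bits per pair of the capacity for all $K\ge 2M$ and all $P$. For fixed $P$, its gap vanishes as $K/M\to\infty$. The relays and destinations know the channels, and the sources do not.

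## I. Introduction

### A. Motivation

A layer of $K$ relays can carry several streams at once. It can also multiply the signal to noise ratio (SNR) of each stream by $K$, which is called the distributed array gain. Both effects are well understood when the antennas at each end of the network cooperate.

When the streams belong to separate source–destination pairs, the relays must also remove the interference. This paper determines how many relays are needed for every pair to keep, asymptotically, the rate $\log(1+KP)$ of a lone source heard by all of them.

### B. History

For one multi-antenna source and one multi-antenna destination, Bölcskei, Nabar, Oyman and Paulraj [2] obtained the capacity up to $O(1)$ as $K\to\infty$. Oveis Gharan, Bayesteh and Khandani [1] made the gap vanish. Their relays jointly apply the left singular vectors of the first hop and invert their own second-hop channels, so that the network becomes diagonal. The few relays with ill-conditioned channels are switched off.

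Networks with many pairs were studied by Dana and Hassibi [3] and by Morgenshtern and Bölcskei [4]. Their relays use local channel state information (CSI), and the protocols need $K$ of order at least $M^2$. With global CSI, Rankov and Wittneben [5] cancel all interference using $M(M-1)+1$ relays.

Later work exploited the variation of the channel. Ergodic interference alignment [6] gives each pair about half of the rate of a single link. Jeon, Chung and Jafar [7] matched time slots through their singular value decompositions and obtained $M$ degrees of freedom using $M$ hops. Shomorony and Avestimehr [9], extending [8], obtained $M$ degrees of freedom with two hops and $K=M$. That result leaves an $o(\log P)$ term and does not address a fixed SNR.

Two works treat finite SNR. Niesen, Nazer and Whiting [11] achieve the sum rate $M\log P-7M^3$ in layered networks with a single destination. The closest work is by Jeon, Wang and Gastpar [10], who use the model of this paper with $M=2$. Their sum-rate gap is about 4.7 bits for $K=2$ and about 3.1 bits as $K\to\infty$. They list the ergodic capacity for general $M$ as unknown. To our knowledge, no published scheme obtains the array gain with $K$ proportional to $M$.

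### C. Contributions and Relation to Previous Works

We show that $K=M$ relays achieve the capacity to first order, and that asymptotically no smaller fraction of $M$ gives the same sum rate. With $2M$ relays, the capacity region is determined within 10 bits per pair, uniformly in $M$, $K$ and $P$. As $K/M\to\infty$ the gap tends to zero, which improves on [10] even for two pairs.

The starting point is the idea of [1]: undo the left singular vectors of the first hop in a distributed way, and switch off a small ill-conditioned part of the system. Two obstacles arise in our setting.

1. A single-antenna relay cannot invert its channel to $M$ destinations. We therefore wait until the second hop itself applies the required singular vectors.
2. Separate terminals cannot apply the right singular vectors. We therefore give all singular modes the same end-to-end gain, so that these vectors cancel.

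The main new step is the way the gains are equalized. Each mode is shifted in a Fourier domain by an amount proportional to the logarithm of its strength. The relays then apply a gain that decays exponentially along that domain.

Several ingredients are borrowed. Slot matching comes from [6], [7]. Turning matched phases into shifts is in the spirit of [11], and processing signal directions at the relays to diagonalize a network appears in [9]. The completion in Section III-A is the standard dilation of a contraction [14].

Section II gives the model, Section III the schemes, and Section IV their analysis. Section V evaluates the bounds, and Section VI concludes.

### D. Notation

Logarithms are to base 2, except for $\ln$, and $a^+=\max\{a,0\}$. The conjugate transpose of $\mathbf A$ is $\mathbf A^H$, and its spectral norm is $\|\mathbf A\|$. A *Rayleigh matrix* has i.i.d. $\mathcal{CN}(0,1)$ entries. A *uniform frame* is a matrix with orthonormal columns whose law is invariant under left multiplication by unitary matrices.

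## II. System Model

In slot $t$, the relays and the destinations receive, respectively,
$$\mathbf r_t=\mathbf H_t\mathbf x_t+\mathbf w_t,\qquad \mathbf y_t=\mathbf G_t\mathbf s_t+\mathbf z_t. \tag{1}$$
Here $\mathbf x_t\in\mathbb C^M$ and $\mathbf s_t\in\mathbb C^K$ are the signals of the sources and the relays. The matrices $\mathbf H_t$ and $\mathbf G_t$ are Rayleigh, of sizes $K\times M$ and $M\times K$. The noises have i.i.d. $\mathcal{CN}(0,1)$ entries. All matrices and noises are independent of each other and over time.

Source $m$ has an independent message for destination $m$. Each source and each relay has expected power at most $P$, averaged over the block. Relays and destinations know the present and past channel matrices. The sources have no CSI. A relay may apply any causal function to its own observations.

Let $C$ be the supremum of the rates that all $M$ pairs can achieve simultaneously, and let $C_{\rm sum}$ be the sum capacity. We write
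$$C_u=\log(1+KP).$$

## III. Proposed Method

Both schemes activate $n\le M$ pairs, where $n\le K$, and process the slots of each hop in groups of $T$. Within a group, the slots are relabeled $0,\dots,T-1$ and the relays send
$$\mathbf s_t=\alpha\sum_{t'=0}^{T-1}F_{tt'}\,\mathbf r_{t'},\qquad \alpha^2=\frac{P}{1+MP},\qquad \|\mathbf F\|\le1. \tag{2}$$
The weights $F_{tt'}$ are scalars, so each relay uses only its own samples.

We describe a group as if the joint law of its $2T$ channel matrices could be prescribed. Lemma 2 justifies this, provided that each matrix on its own is Rayleigh.

Let $\mathbf W$ have the law of $\mathbf H^H\mathbf H$ for a $K\times n$ Rayleigh matrix $\mathbf H$. Denote its extreme eigenvalues by $\lambda_{\min}$ and $\lambda_{\max}$. By unitary invariance:

**(U)** If $\mathbf Q$ is a uniform $K\times n$ frame conditionally on $\mathbf W$, then $\mathbf Q\mathbf W^{1/2}$ is Rayleigh.

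The rates of both schemes are expressed through
$$X_m=\frac{\lambda_{\min}^2P}{W_{mm}+M+1/P}. \tag{3}$$

### A. Paired Beamforming Scheme (PBS)

Let $K\ge2M$, $n=M$, $T=1$ and $\mathbf F=1$. Take a uniform $K\times 2M$ frame $[\mathbf Q\,|\,\mathbf Q']$, independent of $\mathbf W$, with two blocks of $M$ columns. Put $\mathbf A=\lambda_{\min}\mathbf W^{-1}$ and $\mathbf B=(\mathbf I-\mathbf A^2)^{1/2}$. We pair the matrices
$$\mathbf H=\mathbf Q\mathbf W^{1/2},\qquad \mathbf G=\mathbf W^{1/2}(\mathbf Q\mathbf A+\mathbf Q'\mathbf B)^H .$$
Since $\mathbf A^2+\mathbf B^2=\mathbf I$, the matrix $\mathbf Q\mathbf A+\mathbf Q'\mathbf B$ is a uniform frame given $\mathbf W$. By (U), both $\mathbf H$ and $\mathbf G$ are Rayleigh. Moreover, $\mathbf G\mathbf H=\lambda_{\min}\mathbf I$ and $\mathbf G\mathbf G^H=\mathbf W$. Therefore
$$\mathbf y=\alpha\lambda_{\min}\mathbf x+\alpha\mathbf G\mathbf w+\mathbf z. \tag{4}$$
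There is no interference, and pair $m$ has SNR $X_m$.

The scheme directs the excess gain of the strong modes toward $\mathbf Q'$, where the first hop delivers no signal. When $K=M$, there are no such directions.

### B. Staggered Beamforming Scheme (SBS)

Fix $D>0$, and let $\omega=e^{2\pi\sqrt{-1}/T}$. Write $\mathbf W=\sum_{i=1}^n\lambda_i\mathbf v_i\mathbf v_i^H$ with orthonormal $\mathbf v_i$. Let $[\mathbf u_1|\cdots|\mathbf u_n]$ be an independent uniform frame. Assign to mode $i$ the shift
$$\tau_i=\left\lfloor \frac TD\log\frac{\lambda_i}{\lambda_{\min}}\right\rfloor .$$
The group consists of the matrices
$$\mathbf H_t=\sum_{i=1}^n\omega^{\tau_it}\sqrt{\lambda_i}\,\mathbf u_i\mathbf v_i^H,\qquad \mathbf G_t=\mathbf H_t^H,\qquad 0\le t<T.$$
Given $\mathbf W$, the matrix $\sum_i\omega^{\tau_it}\mathbf u_i\mathbf v_i^H$ is a uniform frame. By (U), each $\mathbf H_t$ and each $\mathbf G_t$ is Rayleigh.

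For a sequence $\mathbf a_t$, let $\hat{\mathbf a}(l)=T^{-1/2}\sum_t\omega^{-lt}\mathbf a_t$, with $l$ taken modulo $T$. The relays send
$$\hat{\mathbf s}(l)=\alpha\gamma_l\,\hat{\mathbf r}(l),\qquad \gamma_l=2^{-Dl/T},\qquad 0\le l<T.$$
This has the form (2). The first hop shifts mode $i$ by $\tau_i$, and the second hop shifts it back:
$$\hat{\mathbf r}(l)=\sum_i\sqrt{\lambda_i}\,\mathbf u_i\mathbf v_i^H\hat{\mathbf x}(l-\tau_i)+\hat{\mathbf w}(l),\qquad
\hat{\mathbf y}(l)=\sum_i\sqrt{\lambda_i}\,\mathbf v_i\mathbf u_i^H\hat{\mathbf s}(l+\tau_i)+\hat{\mathbf z}(l).$$
Since the $\mathbf u_i$ are orthonormal, we obtain
$$\hat{\mathbf y}(l)=\alpha\Big(\sum_i\lambda_i\gamma_{l+\tau_i}\mathbf v_i\mathbf v_i^H\Big)\hat{\mathbf x}(l)+\alpha\sum_i\sqrt{\lambda_i}\,\gamma_{l+\tau_i}\mathbf v_i\mathbf u_i^H\hat{\mathbf w}(l+\tau_i)+\hat{\mathbf z}(l). \tag{5}$$

Unless $l+\tau_i$ wraps around, $\lambda_i\gamma_{l+\tau_i}$ is close to $\lambda_{\min}\gamma_l$. The matrix in parentheses is then close to a multiple of the identity. Positions at which some mode wraps around are discarded.

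A large $D$ makes these positions rare but attenuates the signal. The trade-off is poor when $\mathbf W$ is ill conditioned. As in [1], we switch off a small part of the system to prevent this. Here that part is a fraction of the pairs, and the pairs take turns being idle.

### C. A Note on CSI and Delay

The sources send ordinary Gaussian codewords and need not know how the slots are grouped. The relays and destinations need global CSI, so our results do not improve the thresholds of [3], [4] under local CSI. As in other ergodic matching schemes, the delay is very large, and we do not bound it.

## IV. Asymptotic Analysis

The argument proceeds as follows. Lemma 1 gives the upper bounds, and Lemma 2 shows that the prescribed groups can be assembled from the actual fading. Lemmas 3 and 4 bound the rates of PBS and SBS in terms of $\lambda_{\min}$, which is controlled in Lemma 5. Theorem 1 and its corollaries give the scaling law. Theorems 2 and 3 give the constant gap and the vanishing gap.

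**Lemma 1.** *For all $M$ and $K$, every achievable rate tuple satisfies $R_m\le C_u$ for each $m$, and $\sum_mR_m\le K\log(1+MP)$.*

*Proof.* Consider a code of length $N$, and let $P_{m,t}=\mathbb E|x_{m,t}|^2$. Let $\mathbf h_m$ be the $m$th column of a $K\times M$ Rayleigh matrix. Then
$$NR_m-o(N)\overset{(a)}\le\sum_t\mathbb E\log\big(1+P_{m,t}\|\mathbf h_m\|^2\big)\overset{(b)}\le N\log(1+KP).$$
Step $(a)$ is Fano's inequality and the Gaussian entropy bound, for a decoder that is given all relay observations, the CSI and the other messages. It uses the independence of the inputs and the fading. Step $(b)$ is Jensen's inequality.

Similarly, the inputs of different sources are independent, so
$$N\sum_mR_m-o(N)\le\sum_{t}\sum_{k=1}^K\mathbb E\log\Big(1+\sum_mP_{m,t}|h_{km}|^2\Big)\le NK\log(1+MP).\qquad\blacksquare$$

For fixed channel matrices of a group, let $J_m$ be $1/T$ times the mutual information between the $T$ inputs of source $m$ and the $T$ outputs of destination $m$. It is computed under (1) and (2), with all active inputs i.i.d. $\mathcal{CN}(0,P)$.

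**Lemma 2.** *Let $\pi$ be any joint law of the $2T$ matrices of a group under which each matrix is Rayleigh. Then the $n$ active pairs can simultaneously achieve all rates $R_m<\mathbb E_\pi J_m$.*

*Proof.* See Appendix A.

**Lemma 3.** *Let $K\ge2M$ and $n=M$. Then*
$$C\ge C_u-\log\Big(1+\frac MK+\min\Big\{\frac13,\frac1{KP}\Big\}\Big)-2\,\mathbb E\log\frac K{\lambda_{\min}} .$$

*Proof.* Put $x=KP$, $y=M/K$ and $\beta=K^{-1}\exp(\mathbb E\ln\lambda_{\min})$. Also put $X_0=x^2/(1+(1+y)x)$. Since $\lambda_{\min}\le W_{11}$ and $\mathbb EW_{11}=K$, we have $\beta\le1$. Now
$$C\overset{(a)}\ge\mathbb E\log(1+X_1)\overset{(b)}\ge\log\big(1+e^{\mathbb E\ln X_1}\big)\overset{(c)}\ge\log(1+\beta^2X_0)\ge\log(1+X_0)+2\log\beta .$$
Step $(a)$ combines Lemma 2 with (4). Step $(b)$ uses the convexity of $u\mapsto\log(1+e^u)$. Step $(c)$ applies Jensen's inequality to the logarithm of the denominator of (3). Finally,
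$$\frac{1+x}{1+X_0}=1+\frac{x+yx^2}{1+(1+y)x+x^2}\le1+y+\min\Big\{\frac13,\frac1x\Big\}.\qquad\blacksquare$$

**Lemma 4.** *Let $1\le n\le M\le K$ and $KP\ge1$. Put $\ell=\mathbb E\,[\log(K/\lambda_{\min})]^+$. Then*
$$C\ge\frac nM\Big(C_u-2\sqrt{(\ell+3)\,C_u}-2\ell-\log3\Big).$$

*Proof.* We apply SBS, and first fix the matrices of the group.

The variables $\mathbf u_i^H\hat{\mathbf w}(l+\tau_i)$, indexed by $(i,l)$, are i.i.d. $\mathcal{CN}(0,1)$. The inputs $\hat{\mathbf x}(l)$ are independent over $l$. Hence (5) consists of $T$ independent channels. Since every $\gamma_l\le1$, the noise variance at destination $m$ is at most $1+\alpha^2W_{mm}$ in each of them.

Let $L=\log(\lambda_{\max}/\lambda_{\min})$. Call a position $l\in\{0,\dots,T-1\}$ *good* if $l+\max_i\tau_i<T$. Since $\tau_i\le TL/D$, at least $T(1-L/D)^+$ positions are good. At a good position, the definition of $\tau_i$ gives
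$$1\le\frac{\lambda_i\gamma_{l+\tau_i}}{\lambda_{\min}\gamma_l}\le2^{D/T}\qquad\text{for all } i.$$
The matrix in parentheses in (5) therefore equals $\lambda_{\min}\gamma_l(\mathbf I+\mathbf E)$, where $\mathbf E$ is positive semidefinite and $\|\mathbf E\|\le\epsilon_T=2^{D/T}-1$.

The diagonal entries of $\mathbf I+\mathbf E$ are at least 1, and the off-diagonal part of each row has norm at most $\epsilon_T$. So the signal to interference plus noise ratio of pair $m$ at a good position is at least $\gamma_l^2X_{m,T}$, where
$$X_{m,T}=\frac{\lambda_{\min}^2P}{W_{mm}+M+1/P+\epsilon_T^2\lambda_{\min}^2P}.$$
We have $\log(1+\gamma_l^2X_{m,T})\ge\log(1+X_{m,T})-2Dl/T$. Summing over the good positions gives
$$J_m\ge(1-L/D)^+\log(1+X_{m,T})-D .$$

As $T\to\infty$, $X_{m,T}$ increases to $X_m$. By Lemma 2 and monotone convergence, each active pair can achieve every rate below
$$R=\mathbb E\big[(1-L/D)^+\log(1+X_m)\big]-D .$$
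This value does not depend on $m$.

Since $M\le K$ and $1/P\le K$, we have $X_m\ge KP\,2^{-\xi}$, where
$$\xi=2\Big[\log\frac K{\lambda_{\min}}\Big]^++\log\Big(2+\frac{W_{mm}}K\Big)\ge0 .$$
Thus $\log(1+X_m)\ge C_u-\xi$, and
$$R\ge C_u-\frac{C_u\,\mathbb EL}{D}-\mathbb E\xi-D\overset{(a)}\ge C_u-\frac{(\ell+3)C_u}{D}-2\ell-\log3-D .$$
In $(a)$, Jensen's inequality gives $\mathbb E\xi\le2\ell+\log3$.

For the bound on $\mathbb EL$, recall that a $K\times n$ matrix of independent real standard Gaussians has expected norm at most $\sqrt K+\sqrt n$ [13, Theorem II.13]. Applying this to the real and imaginary parts of a Rayleigh matrix gives $\mathbb E\sqrt{\lambda_{\max}}\le2\sqrt{2K}$. Hence $\mathbb E\log\lambda_{\max}\le\log(8K)$, and $\mathbb EL\le\ell+3$.

Choose $D=\sqrt{(\ell+3)C_u}$. Rotating the active set cyclically makes each pair active for a fraction $n/M$ of the time. $\blacksquare$

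**Lemma 5.** *Let $d=K-n+1$. Then*
$$\mathbb E\Big[\log\frac K{\lambda_{\min}}\Big]^+\le2\log\frac{eK}d+\frac{\log e}d . \tag{6}$$
*Moreover, for every integer $s$ with $1\le s\le d-1$,*
$$\mathbb E\log\lambda_{\min}\ge\frac1s\left[\log\frac{(d-1)!}{(d-1-s)!}-\log\binom K{n-1}\right]. \tag{7}$$

*Proof.* See Appendix B.

We can now state the main result.

**Theorem 1.** *For all $K\ge M$ and all $P>1/K$,*
$$0\le C_u-C\le2\sqrt{C_u(\log C_u+8)}+\sqrt{C_u}+2\log C_u+11 .$$

*Proof.* The left inequality is Lemma 1. For the right one, let $\varepsilon=C_u^{-1/2}<1$ and $n=M-\lfloor\varepsilon M\rfloor\ge1$. Then $n/M\ge1-\varepsilon$ and
$$d=K-n+1>K-M+\varepsilon M\ge\varepsilon K .$$
By (6),
$$\ell\le2\log(e/\varepsilon)+\log e\le\log C_u+4.33 .$$
So the expression in parentheses in Lemma 4 is at least
$$r=C_u-2\sqrt{C_u(\log C_u+8)}-2\log C_u-11 .$$
If $r<0$, the claim follows from $C\ge0$. Otherwise,
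$$C\ge(1-\varepsilon)r\ge r-\varepsilon C_u=r-\sqrt{C_u}.\qquad\blacksquare$$

**Corollary 1.** *As $KP\to\infty$, $C_{\rm sum}=(1+o(1))\,M\log(1+KP)$, uniformly over $M\le K$.*

*Proof.* By Lemma 1, $MC\le C_{\rm sum}\le MC_u$. By Theorem 1, $C/C_u\to1$ uniformly. $\blacksquare$

**Corollary 2.** *Fix $P>0$, and let $M\to\infty$ with $K/M\to\kappa\in(0,\infty)$. Then*
$$C_{\rm sum}=\big(\min\{1,\kappa\}+o(1)\big)\,M\log M .$$

*Proof.* When $K\ge M$, use Corollary 1. When $K<M$, serve only $K$ pairs. Corollary 1 then gives the sum rate $(1+o(1))K\log K$, while Lemma 1 gives the upper bound $K\log(1+MP)$. Since $\log K\sim\log M$, the two agree to first order. $\blacksquare$

Doubling the number of relays makes the gap an absolute constant.

**Theorem 2.** *For all $K\ge2M$ and all $P>0$, the capacity region contains $[0,(C_u-10)^+]^M$ and is contained in $[0,C_u]^M$.*

*Proof.* The outer bound is Lemma 1. Apply (7) with $n=M$ and $s=d-1=K-M\ge K/2$. We have $s!\ge(s/e)^s$ and $\binom K{M-1}\le2^K\le4^s$. Therefore
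$$\mathbb E\log\lambda_{\min}\ge\log\frac s{4e}\ge\log\frac K{8e}.$$
Lemma 3 now gives $C_u-C\le\log(11/6)+2\log(8e)<10$. $\blacksquare$

**Theorem 3.** *If $y=M/K\le1/4$, then*
$$C_u-C\le\log\Big(1+y+\frac1{KP}\Big)+2\log\frac1{1-y-\sqrt y}+2\sqrt y\,\log\frac ey .$$
*In particular, for fixed $P$, $C_u-C\to0$ whenever $K/M\to\infty$.*

*Proof.* Apply (7) with $n=M$ and $s=\lceil K\sqrt y\,\rceil$. This choice is allowed because $K\sqrt y\le K/2\le K-M$. We have
$$\frac{(d-1)!}{(d-1-s)!}\ge(d-s)^s,\qquad d-s\ge K(1-y-\sqrt y),\qquad\binom K{M-1}\le\Big(\frac ey\Big)^{Ky}.$$
It follows that
$$\mathbb E\log\frac K{\lambda_{\min}}\le\log\frac1{1-y-\sqrt y}+\sqrt y\,\log\frac ey .$$
Substituting this into Lemma 3 proves the claim. $\blacksquare$

*Remark.* The pairing $\mathbf G=\mathbf H^H$ alone, without the shifts and the gain profile, gives the end-to-end matrix $\alpha\mathbf W$. Here $\mathbb EW_{mm}=K$ and $\mathbb E\sum_{j\ne m}|W_{mj}|^2=(M-1)K$. The signal to interference ratio is then of order $K/M$ at any power. Equalizing the modes is what provides the array gain when $K=M$.

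## V. Numerical Results

The table evaluates Theorems 2 and 3 for $KP\ge1000$, rounding upward. The entries are proved bounds, valid for every $M$. No simulation was performed.

| $K/M$ | $2$ | $10^2$ | $10^3$ | $10^4$ |
|---|---|---|---|---|
| Gap per pair (bits) | 10 | 1.97 | 0.83 | 0.33 |

For two pairs and few relays, the constants of [10] are better than ours. The constants in Theorem 1 are not optimized. That bound is informative only when $C_u$ exceeds about 100 bits, so it should be read as a scaling law.

## VI. Conclusion

With global CSI at the relays and destinations, one relay per pair gives every pair the rate $\log(1+KP)$ to first order, and asymptotically this many relays are necessary. Two relays per pair bring the whole capacity region within 10 bits per pair of the outer bound. At fixed power, any superlinear number of relays closes the gap. All of these rates are achieved by linear relaying with sources that have no CSI.

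We have not determined whether the gap per pair is bounded by an absolute constant when $M\le K<2M$. The proofs also rely on the unitary invariance of Rayleigh fading.

## Appendix A

### Proof of Lemma 2

*Quantization.* Fix $\eta\in(0,1)$. For each hop, partition the space of channel matrices into finitely many cells of positive probability. One cell is the complement of the ball of radius $1/\eta$, and the others have diameter at most $\eta$.

Define $\pi_\eta$ as follows. Draw a tuple from $\pi$. Then redraw each of its $2T$ matrices, independently, from the Rayleigh law conditioned on its cell. With probability tending to one as $\eta\to0$, no matrix moves by more than $\eta$. Hence $\pi_\eta\to\pi$ weakly.

The function $J_m$ is nonnegative. It is also continuous, because $TJ_m$ is a difference of log-determinants of covariance matrices that dominate $\mathbf I$ and depend continuously on the channels. Therefore
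$$\liminf_{\eta\to0}\mathbb E_{\pi_\eta}J_m\ge\mathbb E_\pi J_m . \tag{8}$$

*Grouping.* Use $N$ slots of the first hop, followed by $N$ slots of the second. Draw $\lfloor(1-\eta)N/T\rfloor$ independent tuples from $\pi$, and reveal their cells to the relays and destinations. Each tuple requests one slot from each of its $2T$ cells. In each hop, the $j$th slot whose matrix lies in a given cell serves the $j$th request for that cell. This rule needs only causal CSI.

Every marginal of $\pi$ is Rayleigh. So, in probability, a cell of probability $q$ receives $(1-\eta)Nq+o(N)$ requests and occurs in $Nq+o(N)$ slots. All requests are therefore served with probability tending to one. Otherwise we declare an error.

If the fading sequences are continued indefinitely, the successive matrices in a cell are i.i.d. with the conditional law. They are also independent across cells and of the requests. The resulting groups are thus i.i.d. with law $\pi_\eta$. They coincide with the actual groups outside the error event.

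*Coding.* The active sources use independent i.i.d. Gaussian codebooks of length $N$. The relays apply (2) to each group and are silent in unused slots. The grouping is independent of the codebooks and the noises.

Averaged over the other codebooks, destination $m$ sees a memoryless vector channel whose i.i.d. state it knows. The random coding theorem gives vanishing error probability at all rates below $(1-\eta)\mathbb E_{\pi_\eta}J_m$, simultaneously for all $m$.

*Power.* Generate the codebooks with variance slightly below $P$, and replace every codeword of energy above $NP$ by zero. This changes the error probability by $o(1)$. By Fatou's lemma, the rate loss vanishes as the variance approaches $P$.

The inputs are independent of the fading, so a relay receives expected energy at most $N(1+MP)$. Each sample belongs to at most one group, and $\|\mathbf F\|\le1$. The relay therefore transmits expected energy at most $\alpha^2N(1+MP)=NP$. This holds for every choice of codebooks and requests, so we may fix a choice with small error probability.

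Finally, run the second hop of each block during the first hop of the next. Over many blocks the resulting rate loss is negligible. Letting $\eta\to0$ and using (8) completes the proof. $\blacksquare$

## Appendix B

### Proof of Lemma 5

The ordered eigenvalues of $\mathbf W$ have the joint density [12]
$$\frac1{Z_{n,K}}\prod_{i=1}^n\lambda_i^{K-n}e^{-\lambda_i}\prod_{i<j}(\lambda_i-\lambda_j)^2,\qquad Z_{n,K}=\prod_{j=1}^n(K-j)!\,(n-j)! .$$
Following the method of [12], fix $\lambda_{\min}=x$ and bound each factor $(\lambda_i-x)^2$ by $\lambda_i^2$. Then integrate the other $n-1$ ordered eigenvalues over $(0,\infty)$. This integral equals $Z_{n-1,K+1}$. So the density $f$ of $\lambda_{\min}$ satisfies
$$f(x)\le\frac{Z_{n-1,K+1}}{Z_{n,K}}\,x^{d-1}e^{-x}=\binom K{n-1}\frac{x^{d-1}e^{-x}}{(d-1)!}. \tag{9}$$

Let $x_0=d^2/(e^2K)$, which is less than $K$. Since $\binom K{n-1}=\binom Kd\le(eK/d)^d$ and $d!\ge(d/e)^d$, (9) gives
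$$\mathbb P[\lambda_{\min}\le x]\le(x/x_0)^d .$$
Consequently,
$$\mathbb E\Big[\ln\frac K{\lambda_{\min}}\Big]^+\le\ln\frac K{x_0}+\int_0^\infty e^{-du}\,\mathrm du=2\ln\frac{eK}d+\frac1d ,$$
which is (6).

The bound (9) also gives
$$\mathbb E\lambda_{\min}^{-s}\le\binom K{n-1}\frac{(d-1-s)!}{(d-1)!}.$$
By Jensen's inequality, $\mathbb E\log\lambda_{\min}\ge-\frac1s\log\mathbb E\lambda_{\min}^{-s}$, and (7) follows. $\blacksquare$
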